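\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
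\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\CY}{\mathrm{CY}}

\begin{document}
\title[The stringy K\"ahler moduli space of $E_\tau\times E_\tau$]
{An elementary computation of the stringy K\"ahler moduli space of the self-product of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Kanazawa and Yau showed that the stringy K\"ahler moduli space of the self-product of a generic elliptic curve is a Siegel modular threefold, and that its Weil--Petersson metric is the Bergman metric.
We give a short proof of their theorem.
The structure theorems for the stability manifold and the autoequivalence group of an abelian surface are replaced by semicontinuity, Serre duality and division with remainder.
\end{abstract}

\maketitle

\section{Introduction}
This article gives an elementary proof of the main theorem of Fan, Kanazawa and Yau \cite{FKY}.

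Mirror symmetry predicts that the Weil--Petersson metric on the complex moduli space of a Calabi--Yau manifold has a counterpart on the stringy K\"ahler moduli space of its mirror.
A candidate for this counterpart was defined in \cite{FKY} by means of Bridgeland stability conditions, and the principal evidence for the definition is the following result.
The notation is recalled in Sections \ref{WP} and \ref{Comp}.

\begin{Thm}[{\cite[Theorem 1.1]{FKY}}; Theorem \ref{Siegel} and Corollary \ref{Bergman} below]\label{Main}
Let $E_\tau$ be an elliptic curve without complex multiplication, and put $A=E_\tau\times E_\tau$.
There is an isomorphism
$$
\overline{\Aut}_\CY(\DD_A)\backslash\Stab^+_\NN(\DD_A)/\C^\times\cong\Symp(4,\Z)\backslash\mathfrak{H}_2
$$
which carries the Weil--Petersson metric to the Bergman metric.
\end{Thm}

The hypothesis on $E_\tau$ is the genericity assumed in \cite[Section 4.1]{FKY}, and it is necessary (Remark \ref{CM}).

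The original proof rests on three results: Bridgeland's description of a component of the stability manifold of an abelian surface as a covering space \cite[Section 15]{Bri2}, the description of the cohomological action of autoequivalences in terms of Hodge isometries \cite{Bri2,Orl}, and the comparison of an integral orthogonal group with $\Symp(4,\Z)$ \cite{GN}.
Other routes are now available.
Fan and Lai \cite{FL} realize the stringy K\"ahler moduli space of any abelian surface as an arithmetic quotient.
In place of the covering theorem one can use the results of \cite{FLZ,LMPSZ}, by which a stability condition on $A$ is determined by its central charge and the phase of points.
These depend on Polishchuk's theorem that $\Pic^0$ acts trivially on numerical stability conditions, which comes from the theory of families of t-structures \cite[Corollary 3.5.2]{Pol}.
The modular group can also be read off from Orlov's classification of autoequivalences \cite{Orl}, as in \cite[Section 3]{HS}.

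Our proof uses none of these results. It is built on three observations.
\begin{enumerate}
\item A suitable destabilizing triangle of a skyscraper sheaf is characterized by the vanishing of Hom spaces.
Vanishing is an open condition, so the triangle is $\Pic^0$-invariant.
This replaces Polishchuk's theorem.
\item Once skyscraper sheaves are stable, a single application of Serre duality shows that they have a common phase and confines the heart to two cohomological degrees.
The central charge then determines the heart, and no covering argument is needed.
\item Autoequivalences matter only through their action on a lattice of rank five.
Division with remainder shows that every isometry of this lattice preserving $\mathfrak{H}_2$ is a modular transformation.
So there is no need to classify autoequivalences.
\end{enumerate}
Beyond textbook algebraic geometry and the foundations in \cite{Bri}, we quote three facts.
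The first is the tilting construction of stability conditions on a projective surface, which \cite{FKY} already needs in order to define the space in question.
The others are that Mukai's Fourier transform is an equivalence, and the usual generators of $\Symp(4,\Z)$.

Several ideas are borrowed, and are reproved here.
The plan of deducing the stability of points from $\Pic^0$-invariance is due to Fu, Li and Zhao \cite{FLZ}, who credit its last step to Bayer.
The bound on the heart is \cite[Lemma 10.1]{Bri2}.
The comparison of two hearts is a variant of \cite[Lemma 6.4]{Bri} which appears in \cite[Section 2.2]{LMPSZ}.
The reduction of lattice vectors is in the spirit of Eichler's classical use of transvections.

\subsection*{Structure of article}
Section \ref{Bridgeland} shows that a normalized stability condition on an abelian surface is determined by its central charge.
Section \ref{WP} deduces that $\Stab^+_\NN/\C$ is a tube domain and finds its Weil--Petersson potential.
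Section \ref{Comp} determines the action of autoequivalences for $E_\tau\times E_\tau$ and completes the proof.

\subsection*{Notation and conventions}
The ground field is $\C$, and $X$ always denotes an abelian surface.
We put $\DD_X=\mathrm{D^bCoh}(X)$, with standard t-structure $(\DD^{\le0},\DD^{\ge0})$ and cohomology sheaves $\HH^j$.
The Chern character identifies the numerical Grothendieck group $\NN(\DD_X)$ with $\Z\oplus\NS(X)\oplus\Z$.
By Riemann--Roch, the Euler form is
$$
\chi\big((r,D,s),(r',D',s')\big)=rs'+r's-D\cdot D',
$$
and we extend it $\C$-bilinearly.
We set $e^\omega=(1,\omega,\omega^2/2)$ for $\omega\in\NS(X)_\C$, and
$$
\KK(X):=\{\omega\in\NS(X)_\C \mid \Im(\omega)\text{ is ample}\}.
$$
Recall that the ample cone of an abelian surface is one of the two components of $\{D\in\NS(X)_\R\mid D^2>0\}$.


\section{Bridgeland stability conditions}\label{Bridgeland}

\subsection{Background}
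Let $\Stab_\NN(\DD_X)$ be the space of numerical stability conditions $\sigma=(\ZZ,\PP)$ on $\DD_X$ with the support property.
It is a complex manifold on which $\ZZ\in\Hom(\NN(\DD_X),\C)$ is a local coordinate \cite{Bri}.
An element $\lambda\in\C$ acts by replacing $\ZZ$ with $e^{-\sqrt{-1}\pi\lambda}\ZZ$ and $\PP(\phi)$ with $\PP(\phi+\Re(\lambda))$.
This action commutes with that of $\Aut(\DD_X)$.

We use the following formal properties freely.
Each $\PP(\phi)$ is an abelian category of finite length, and its simple objects are called stable.
For an interval $I$, let $\PP(I)$ be the extension closure of the stable objects with phase in $I$.
Then $\PP(>a)$ is the left orthogonal of $\PP(\le a)$, and $\PP(\le a)$ is the right orthogonal of $\PP(>a)$.
The central charge of a nonzero object of the heart $\PP(0,1]$ is nonzero with argument in $(0,\pi]$.
The heart and the central charge determine $\sigma$.

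\begin{Def}
A stability condition is normalized if every skyscraper sheaf $\OO_x$ lies in $\PP(1)$ and has $\ZZ(\OO_x)=-1$.
\end{Def}

The tilting construction of Bridgeland and Arcara--Bertram, valid on any smooth projective surface, provides the standard examples.

\begin{Thm}[{\cite[Theorem 6.10]{MS}}]\label{Tilt}
There is a continuous map $\KK(X)\to\Stab_\NN(\DD_X)$, $\omega\mapsto\sigma_\omega$, such that $\sigma_\omega$ is normalized and has central charge $-\chi(e^\omega,-)$.
\end{Thm}

\subsection{Stability of skyscraper sheaves}
We begin with a well-known lemma.

\begin{Lem}\label{Finite}
If $F\in\DD_X$ satisfies $F\otimes L\cong F$ for all $L\in\Pic^0(X)$, then $F$ has finite support.
\end{Lem}

\begin{proof}
Otherwise the support of some $\HH^j(F)$ contains an irreducible curve, with normalization $\nu:C\to X$.
The quotient of $\nu^*\HH^j(F)$ by its torsion is a vector bundle $V$ of rank $r>0$ with $V\otimes\nu^*L\cong V$.
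Taking determinants, we find that $\nu^*L^{\otimes r}$ is trivial for all $L$.
As $\Pic^0(X)$ is divisible, $\nu^*:\Pic^0(X)\to\Pic^0(C)$ is zero.
But its differential is conjugate to the pullback of holomorphic 1-forms, which is nonzero because $\nu$ is not constant.
\end{proof}

\begin{Prop}[cf. \cite{FLZ,HMS}]\label{Points}
Every skyscraper sheaf $\OO_x$ is stable for every $\sigma\in\Stab_\NN(\DD_X)$.
\end{Prop}

\begin{proof}
Let $F_1\in\PP(\phi)$ be the first Harder--Narasimhan factor of $\OO_x$, and let $S\subset F_1$ be a stable subobject in $\PP(\phi)$.
Choose $F$ with $S\subset F\subset F_1$ maximal among iterated extensions of copies of $S$, and form the triangle
$$
F\overset{f}{\longrightarrow}\OO_x\longrightarrow G.
$$
Then $G$ is an extension of an object of $\PP(<\phi)$ by $F_1/F$, and $\Hom(S,F_1/F)=0$ by maximality.
Hence $\Hom(S,G)=\Hom(S,G[-1])=0$.
It follows that $S\to F\to\OO_x$ is nonzero, and that
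$$
\Hom(F,G)=\Hom(F,G[-1])=0.
$$

For $L\in\Pic^0(X)$ we have $\OO_x\otimes L\cong\OO_x$, and thus a second triangle
$$
F\otimes L\overset{f'}{\longrightarrow}\OO_x\longrightarrow G\otimes L.
$$
The complexes $\mathrm{RHom}(F,G\otimes L)$ are the fibers of a perfect complex on $\Pic^0(X)$.
By semicontinuity, $\Hom(F,G\otimes L)=\Hom(F\otimes L,G)=0$ for $L$ near $\OO_X$.
For such $L$ we can factor $f=f'u$ and $f'=fu'$.
Then $u'u-\id_F$ factors through $G[-1]$, so it vanishes; likewise $uu'=\id$.
Thus $F\otimes L\cong F$ for $L$ in a neighborhood of $\OO_X$.
Since this neighborhood generates $\Pic^0(X)$, Lemma \ref{Finite} shows that $F$ has finite support.

So does $S$, because at any point the top nonzero cohomology of the stalk of $S$ is a quotient of the cohomology of the stalk of $F$ in the same degree.
As $\End(S)=\C$ and $\Hom(S,\OO_x)\ne0$, the support of $S$ is $\{x\}$.
Let $a\le b$ be the lowest and highest degrees in which $S$ has cohomology.
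A surjection $\HH^b(S)\to\OO_x$ and an injection $\OO_x\to\HH^a(S)$ give a morphism
$$
S\to\HH^b(S)[-b]\to\OO_x[-b]\to\HH^a(S)[-b]\to S[a-b]
$$
which is nonzero on $\HH^b$.
Since $S$ is stable, $a=b$ and this morphism is invertible.
Hence $S$ is a direct summand of $\OO_x[-b]$, and $\OO_x\cong S[b]$ is stable.
\end{proof}

\subsection{Recovering the heart from the central charge}

\begin{Lem}\label{Heart}
Every $\C$-orbit in $\Stab_\NN(\DD_X)$ contains exactly one normalized stability condition $(\ZZ,\PP)$.
Its heart contains all torsion sheaves, and
\begin{equation}\label{Bounds}
\PP(>1)\subset\DD^{\le-1},\qquad \PP(\le0)\subset\DD^{\ge0}.
\end{equation}
\end{Lem}

\begin{proof}
By Proposition \ref{Points}, we can arrange by the $\C$-action that $\ZZ(\OO_x)=-1$.
Then $\OO_x$ is stable of phase $2n(x)+1$ for some $n(x)\in\Z$.
Let $F$ be a stable object of phase $\phi\in(0,1]$ which is not a shift of a skyscraper sheaf.
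If the space $\Hom(F,\OO_x[-j])\cong\Hom(\OO_x[-j],F[2])^\vee$ is nonzero, then
$$
\phi<2n(x)+1-j<\phi+2,\quad\text{and so}\quad j\in\{2n(x)-1,\,2n(x)\}.
$$
The dimension of this space is the rank of the term of degree $j$ in a minimal free resolution of the stalk $F_x$.
Therefore $F_x$ is represented by a complex of free modules in degrees $2n(x)-1$ and $2n(x)$.

Stable objects generate $\NN(\DD_X)$, so some such $F$ has nonzero rank.
One of its cohomology sheaves $\HH^j(F)$ then has support $X$, which forces $n(x)=\lceil j/2\rceil$ for all $x$.
Thus $n$ is constant, and a unique element of $2\Z\subset\C$ makes it zero.
This proves the first assertion.

Now every stable object with phase in $(0,1]$ is either a skyscraper sheaf or, at each point, a complex of free modules in degrees $-1$ and $0$.
In both cases its cohomology lies in these two degrees and its $\HH^{-1}$ is torsion-free.
This gives \eqref{Bounds}, and also $\Hom(T,\PP(\le0))=0$ for a torsion sheaf $T$.
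Since $\Hom(\PP(>1),T)=0$ by \eqref{Bounds}, we have $T\in\PP(0,1]$.
\end{proof}

\begin{Prop}\label{Unique}
Two normalized stability conditions $(\ZZ,\PP)$ and $(\ZZ,\PP')$ with the same central charge are equal.
\end{Prop}

\begin{proof}
By \eqref{Bounds}, $\Hom(\PP'(>1),\PP(\le0))=0$. In other words,
$$
\PP'(>1)\subset\PP(>0),\qquad\PP(\le0)\subset\PP'(\le1),
$$
and the same holds with $\PP$ and $\PP'$ exchanged.
Let $F\in\PP(0,1]$.
Then $F\in\PP'(\le2)$, so there is a triangle $F'\to F\to F''$ with $F'\in\PP'(1,2]$ and $F''\in\PP'(\le1)$.
Both $F''[-1]$ and $F$ lie in $\PP(\le1)$, hence so does $F'$.
Also $F'\in\PP'(>1)\subset\PP(>0)$.
If $F'$ were nonzero, $\ZZ(F')$ would thus have argument both in $(0,\pi]$ and in $(\pi,2\pi]$.
So $F'=0$.
This shows $\PP(\le1)\subset\PP'(\le1)$, and equality follows by symmetry.
The two hearts therefore coincide.
\end{proof}


\section{Weil--Petersson geometry}\label{WP}

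Every central charge can be written uniquely as $\ZZ=-\chi(\mho,-)$ with $\mho\in\NN(\DD_X)_\C$.
The bilinear form $\mathfrak{b}$ of \cite{FKY} on central charges is defined by the inverse of the Gram matrix of $\chi$.
In other words, $\mathfrak{b}(\ZZ_1,\ZZ_2)=\chi(\mho_1,\mho_2)$.

\begin{Def}[{\cite[Section 3.2]{FKY}}]
Let $\Stab^+_\NN(\DD_X)\subset\Stab_\NN(\DD_X)$ be the locus where $\mathfrak{b}(\ZZ,\ZZ)=0$ and $-\mathfrak{b}(\ZZ,\overline{\ZZ})>0$.
The Weil--Petersson metric on $\Stab^+_\NN(\DD_X)/\C$ is $\frac{\sqrt{-1}}{2}\partial\overline{\partial}K_\WP$, where the potential
$$
K_\WP:=-\log\big(-\mathfrak{b}(\ZZ,\overline{\ZZ})\big)
$$
is evaluated along a local holomorphic section of the quotient map.
\end{Def}

A change of section adds a pluriharmonic function to $K_\WP$, and so leaves the metric unchanged.

\begin{Thm}\label{Tube}
The map $\omega\mapsto\sigma_\omega$ is holomorphic and induces a biholomorphism $\KK(X)\cong\Stab^+_\NN(\DD_X)/\C$.
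Along this section,
$$
K_\WP(\omega)=-\log\big(2\,\Im(\omega)^2\big).
$$
\end{Thm}

\begin{proof}
We have $\chi(e^\omega,e^{\omega'})=(\omega-\omega')^2/2$, and in particular
\begin{equation}\label{Norm}
\chi(e^\omega,e^\omega)=0,\qquad-\chi(e^\omega,e^{\overline{\omega}})=2\,\Im(\omega)^2.
\end{equation}
This shows that $\sigma_\omega\in\Stab^+_\NN(\DD_X)$ and gives the formula for $K_\WP$.

Conversely, let $\sigma\in\Stab^+_\NN(\DD_X)$ be normalized.
Its vector $\mho$ is isotropic with first coordinate $1$, so $\mho=e^\omega$ for some $\omega\in\NS(X)_\C$.
By \eqref{Norm}, $\Im(\omega)^2>0$.
For an ample curve $C\subset X$, the sheaf $\OO_C$ lies in the heart by Lemma \ref{Heart}, whence $\Im(\omega)\cdot C=\Im(\ZZ(\OO_C))\ge0$.
Thus $\Im(\omega)$ is ample, and $\sigma=\sigma_\omega$ by Proposition \ref{Unique}.

As $\C$ acts freely, Lemma \ref{Heart} now shows that $(\lambda,\omega)\mapsto\sigma_\omega\cdot\lambda$ is a continuous bijection $\C\times\KK(X)\to\Stab^+_\NN(\DD_X)$.
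In the local coordinate $\mho$ it reads $(\lambda,\omega)\mapsto e^{-\sqrt{-1}\pi\lambda}e^\omega$, a local biholomorphism to the quadric $\chi(\mho,\mho)=0$.
Hence it is a biholomorphism.
\end{proof}

An autoequivalence $\Phi$ induces an isometry $\Phi_*$ of $(\NN(\DD_X),\chi)$ and sends $\mho$ to $\Phi_*\mho$.
It therefore preserves $\Stab^+_\NN(\DD_X)$, and the resulting action on $\KK(X)$ is determined by
\begin{equation}\label{Action}
\Phi_*e^\omega\in\C^\times e^{\Phi\cdot\omega}.
\end{equation}

\begin{Rem}
In \cite[Section 4.1]{FKY}, the locus $\Stab^+_\NN(\DD_X)$ is taken inside the connected component containing the $\sigma_\omega$.
By Theorem \ref{Tube}, this makes no difference.
\end{Rem}


\section{Computation}\label{Comp}

\subsection{Self-product of elliptic curve}
Let $A=E_\tau\times E_\tau$ with $\End(E_\tau)=\Z$, and let $\Delta\subset A$ be the diagonal.
The lattice $\NS(A)\cong\Z^2\oplus\End(E_\tau)$ has the basis
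$$
f_1=[0\times E_\tau],\qquad f_2=[E_\tau\times0],\qquad\delta=[\Delta]-f_1-f_2,
$$
whose only nonzero products are $f_1\cdot f_2=1$ and $\delta^2=-2$.
We identify divisor classes with symmetric matrices by
$$
D=af_1+b\delta+cf_2=\begin{bmatrix}a&b\\b&c\end{bmatrix}.
$$
The self-intersection of $D$ is then $2\det D$, and the ample cone consists of the positive definite matrices.
So $\KK(A)$ is the Siegel upper half-space
$$
\mathfrak{H}_2=\{M\in\mathrm{M}(2,\C)\mid M^t=M,\ \Im(M)>0\},
$$
and $e^M=(1,M,\det M)$.
The group $\Symp(4,\Z)$ acts on $\mathfrak{H}_2$ by fractional linear transformations, which we call modular transformations.
They are generated by $M\mapsto-M^{-1}$ and the translations $M\mapsto M+B$, where $B$ is integral and symmetric \cite[Section 3]{Kli}.

Following \cite{FKY}, let $\Aut_\CY(\DD_A)$ be the group of autoequivalences whose action on $H^*(A;\C)$ preserves the class of a holomorphic 2-form $\Omega\neq0$.
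It will not matter whether $\Omega$ is to be fixed exactly or only up to a scalar.

\begin{Lem}\label{Generators}
For $B\in\NS(A)$, the isometries
$$
T_B(r,D,s)=(r,\,D+rB,\,s+D\cdot B+r\det B),\qquad J(r,D,s)=(s,\,-\mathrm{adj}(D),\,r)
$$
are induced by autoequivalences fixing $\Omega$, where $\mathrm{adj}$ denotes the adjugate matrix.
They act on $\mathfrak{H}_2$ by $M\mapsto M+B$ and $M\mapsto-M^{-1}$.
\end{Lem}

\begin{proof}
Tensoring by a line bundle of class $B$ multiplies cohomology by $e^B$.
This induces $T_B$, and it fixes $\Omega$ since $B\cdot\Omega=0$.

Let $\LL$ be the Poincar\'e bundle on $E_\tau\times E_\tau$, with $\ch(\LL)=(1,\delta,-1)$.
As a correspondence on $H^*(E_\tau)$, this class sends $1\mapsto-[\pt]$ and $[\pt]\mapsto1$.
It is the identity on $H^1$, because $\delta$ is the component of $[\Delta]$ in $H^1\otimes H^1$.
The kernel $\LL\boxtimes\LL$ is a Poincar\'e bundle on $A\times A$, so it defines an autoequivalence of $\DD_A$ \cite[Theorem 2.2]{Muk}.
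This acts on $H^*(A)=H^*(E_\tau)^{\otimes2}$ by the tensor square of the above map.
It exchanges $1$ with $[\pt]$ and $f_1$ with $-f_2$, and it is the identity on $H^1\otimes H^1$, which contains $\delta$ and $\Omega$.
Hence it induces $J$.

The last assertion follows from \eqref{Action}, since $T_Be^M=e^{M+B}$ and $Je^M=(\det M)\,e^{-M^{-1}}$.
\end{proof}

\subsection{Isometries of the numerical lattice}
Let $\Gamma$ be the group generated by $J$ and the $T_B$.

\begin{Lem}\label{Euclid}
The $\Gamma$-orbit of a primitive isotropic vector of $\NN(\DD_A)$ contains $(0,0,1)$ or $(0,0,-1)$.
\end{Lem}

\begin{proof}
The orbit contains a vector with nonzero first coordinate.
Indeed, if $(0,D,s)\neq0$, then the first coordinate $s+D\cdot B$ of $JT_B(0,D,s)$ is nonzero for some $B$.
Choose $v=(r,D,s)$ in the orbit with $|r|>0$ minimal.
Applying $J$, we see that the last coordinate of any vector in the orbit is either zero or at least $|r|$ in absolute value.

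After applying some $T_B$, the entries $a,b,c$ of $D$ have absolute value at most $|r|/2$.
Isotropy means $rs=ac-b^2$, so $|s|\le|r|/2$, and hence $s=0$.
The last coordinates of $T_{f_2}v$ and $T_{f_1}v$ are now $a$ and $c$, so these vanish too, and then $b=0$.
By primitivity $v=\pm(1,0,0)$, and $Jv=\pm(0,0,1)$.
\end{proof}

\begin{Prop}\label{Modular}
Every autoequivalence $\Phi$ of $\DD_A$ acts on $\mathfrak{H}_2$ by a modular transformation.
\end{Prop}

\begin{proof}
The shift $[1]$ induces $-\id$ on $\NN(\DD_A)$ and acts trivially on $\mathfrak{H}_2$.
By Lemma \ref{Generators}, we are thus free to compose $g=\Phi_*$ with elements of $\pm\Gamma$.
By Lemma \ref{Euclid} we may assume that $g$ fixes $(0,0,1)$, and so preserves the first coordinate $\chi((0,0,1),-)$.
The isotropic vector $g(1,0,0)$ is then $e^B$ for some $B\in\NS(A)$.
After composing with $T_{-B}$, we have $g(r,D,s)=(r,h(D),s)$ for an isometry $h$ of $\NS(A)$.
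By \eqref{Action}, $\Phi\cdot M=h(M)$; in particular, $h$ preserves the positive definite cone.

Consequently $h(f_1)$ and $h(f_2)$ are primitive positive semidefinite integral matrices of rank one.
They are thus $xx^t$ and $yy^t$ for column vectors $x,y\in\Z^2$.
The matrix $U=[\,x\ \ y\,]$ satisfies $(\det U)^2=\det h(f_1+f_2)=1$, so $D\mapsto UDU^t$ is an isometry of $\NS(A)$.
It agrees with $h$ on $f_1$ and $f_2$, hence up to sign on the generator $\delta$ of their orthogonal complement.
Replacing $y$ by $-y$ if necessary, we obtain $h(M)=UMU^t$.
This is the action of $\mathrm{diag}(U,(U^t)^{-1})\in\Symp(4,\Z)$.
\end{proof}

\subsection{The Siegel modular variety}
The group $\overline{\Aut}_\CY(\DD_A)$ of \cite{FKY} is obtained from $\Aut_\CY(\DD_A)$ by dividing out the twists by $\Pic^0(A)$ and the automorphisms of $A$ that are trivial on cohomology.
These functors preserve central charges and permute the skyscraper sheaves.
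By Lemma \ref{Heart} and Proposition \ref{Unique} they fix every stability condition, so the two groups have the same orbits.
The double shift belongs to $\Aut_\CY(\DD_A)$ and acts as $2\in\C$.
Hence $\C$ acts on the orbit space through $\C/2\Z\cong\C^\times$.

\begin{Thm}\label{Siegel}
The map $M\mapsto\sigma_M$ induces an isomorphism of complex analytic spaces
$$
\Symp(4,\Z)\backslash\mathfrak{H}_2\cong\overline{\Aut}_\CY(\DD_A)\backslash\Stab^+_\NN(\DD_A)/\C^\times.
$$
\end{Thm}

\begin{proof}
By Theorem \ref{Tube}, the right-hand side is the quotient of $\mathfrak{H}_2$ by $\Aut_\CY(\DD_A)$.
This group acts by modular transformations by Proposition \ref{Modular}, and it realizes all of them by Lemma \ref{Generators}.
\end{proof}

The Bergman kernel of $\mathfrak{H}_2$ on the diagonal is a constant multiple of $\det(\Im(M))^{-3}$.
As in \cite{FKY}, we scale the Bergman metric to be $\frac{\sqrt{-1}}{2}\partial\overline{\partial}K_\Ber$, where
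$$
K_\Ber(M)=-\mathrm{tr}\log(2\Im(M))=-\log\det(2\Im(M)).
$$

\begin{Cor}\label{Bergman}
The isomorphism of Theorem \ref{Siegel} carries the Bergman metric to the Weil--Petersson metric.
\end{Cor}

\begin{proof}
The class $\Im(M)$ has self-intersection $2\det\Im(M)$.
Theorem \ref{Tube} therefore gives $K_\WP(M)=-\log(4\det\Im(M))=K_\Ber(M)$ on $\mathfrak{H}_2$.
\end{proof}

This completes the proof of Theorem \ref{Main}.

\begin{Rem}\label{CM}
Proposition \ref{Modular} shows that the full group $\Aut(\DD_A)$ gives the same quotient.
If $E_\tau$ has complex multiplication, then $\NS(A)$ has rank four.
By Theorem \ref{Tube}, $\Stab^+_\NN(\DD_A)/\C$ then has dimension four, so the hypothesis of Theorem \ref{Main} cannot be dropped.
\end{Rem}

\end{document}
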